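\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zl}{\mathbb{Z}_{(p)}}
\newcommand{\CP}{\mathbb{C}P^{\infty}}
\newcommand{\bF}{\bar F}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\im}{im}

\title{Cancellation and unique decomposition without $H$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P15, 55P60 (primary), 55P45, 55P62, 55P35 (secondary)}

\begin{document}

\begin{abstract}
We prove that cancellation holds for products of nilpotent spaces, and for wedges of simply connected spaces, of finite type in the $p$-local, $p$-complete and rational homotopy categories. No $H$- or co-$H$-structure is assumed. Decomposition into indecomposable factors is unique for all such $p$-complete and rational spaces, and for the finite $p$-local ones. For $p$-local spaces of finite type it can fail, even for infinite loop spaces and suspensions, contrary to a theorem stated by Huang and Wu. We determine exactly the rational homotopy types over which it fails. As an application, we prove that $\Omega$ and its good functorial retracts are homotopy rigid on simply connected $p$-local co-$H$-spaces of finite type.
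\end{abstract}

\maketitle

\section{Introduction}
\noindent The Krull--Remak--Schmidt theorem says that a finite group, abelian or not, is a product of indecomposable groups in only one way. In particular, direct factors can be cancelled. Both statements fail for homotopy types, as Hilton and Roitberg \cite{HR} showed with bundles over spheres, but their examples disappear on localizing at a prime. Wilkerson \cite{Wilk} proved unique decomposition for finite $p$-local $H$-spaces and co-$H$-spaces, and Gray \cite{Gray} proved it for $p$-complete ones of finite type. Franeti\v{c} and Pave\v{s}i\'c \cite{FP} gave an algebraic treatment which covers certain infinite products of $p$-local $H$-spaces. Rationally, Body and Douglas \cite{BD} and Douglas and Renner \cite{DR} obtained uniqueness for spaces with positive weights, under a finiteness condition.

The strongest $p$-local statement in the literature is that of Huang and Wu \cite[Theorem 1.1]{HW}. It asserts unique decomposition for all connected $p$-local $H$-spaces, and all simply connected $p$-local co-$H$-spaces, of finite type. It has since been used as a tool for cancellation, for instance in \cite{Stanton}. Our first result is that both halves of this statement are false.

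\begin{theorem}[Theorem \ref{failure}]\label{Ifailure}
Let $p$ be any prime.

$(1)$ For each $n\geq2$ there is a $p$-local infinite loop space of finite type, rationally equivalent to $K(\Q^4,n)$, with two inequivalent decompositions into indecomposable factors.

$(2)$ For each $n\geq3$ there is a simply connected $p$-local suspension of finite type, rationally equivalent to a wedge of four $n$-spheres, with two inequivalent decompositions into indecomposable wedge summands.
\end{theorem}

These rational types turn out to be the only source of trouble, and multiplications play no role. Let $R$ be one of the rings $\Zl$, $\Z_p$, $\Q$. By an \emph{$R$-space} we mean a pointed connected nilpotent space which is respectively $p$-local, $p$-complete or rational, and is of finite type over $R$. The last condition means that the higher homotopy groups and the lower central quotients of $\pi_1$ are finitely generated $R$-modules.

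\begin{theorem}[Theorem \ref{unique}]\label{Iunique}
Every $R$-space $X$ is a weak product of indecomposable factors. They are unique up to order and homotopy equivalence in each of the following cases:

$(1)$ $R=\Z_p$ or $R=\Q$;

$(2)$ $R=\Zl$, and $X$ has finitely many nonzero homology groups or finitely many nonzero homotopy groups;

$(3)$ $R=\Zl$, and $X_\Q$ has no factor $K(\Q^4,n)$ with $n\geq2$.

\noindent Dually, every simply connected $R$-space $X$ is a wedge of indecomposable summands. They are unique in each of the following cases:

$(1')$ $R=\Z_p$ or $R=\Q$;

$(2')$ $R=\Zl$, and $X$ has finitely many nonzero homology groups;

$(3')$ $R=\Zl$, and $X_\Q$ has no summand $\bigvee^4S^n_\Q$ with $n\geq3$.
\end{theorem}

This removes the $H$- and co-$H$-hypotheses from the theorems of Wilkerson and Gray, and the positive weights from the rational theorems. Conditions $(3)$ and $(3')$ are exact.

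\begin{corollary}\label{Iiff}
Let $X_0$ be a $\Q$-space. All $\Zl$-spaces with rationalization $X_0$ have unique product decompositions if and only if $X_0$ has no factor $K(\Q^4,n)$ with $n\geq2$. If $X_0$ is simply connected, all simply connected $\Zl$-spaces with rationalization $X_0$ have unique wedge decompositions if and only if $X_0$ has no summand $\bigvee^4S^n_\Q$ with $n\geq3$.
\end{corollary}

As with algebraic integers, uniqueness is restored in all cases by allowing ideal factors (Theorem \ref{ideal}). Consequently cancellation needs no restriction at all.

\begin{theorem}[Theorem \ref{cancel}]\label{Icancel}
Let $X$, $Y$, $Z$ be $R$-spaces and let $m\geq1$.

$(1)$ If $X\times Z\simeq Y\times Z$, or if $X^m\simeq Y^m$, then $X\simeq Y$.

$(2)$ Suppose the spaces are simply connected. If $X\vee Z\simeq Y\vee Z$, or if $\bigvee^mX\simeq\bigvee^mY$, then $X\simeq Y$.
\end{theorem}

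We apply this to Buchstaber's homotopy rigidity problem, which asks when a functor detects homotopy types. Grbi\'c and Wu proved that $\Sigma\Omega$ does so on finite $p$-local co-$H$-spaces (see \cite[Theorem 4.1]{HW}). The extensions to finite type in \cite[Theorems 1.4 and 1.5]{HW} were deduced from the statement refuted above. We show that they are nevertheless true, and we answer \cite[Question 1]{HW} affirmatively. In the next theorem $\bar A$ is either $\Omega$, or a functorial retract of $\Omega$ from \cite{STW} which contains the generators of the loop homology. Definition \ref{filtered} states the property that we use.

\begin{theorem}[Theorems \ref{rigidcoH} and \ref{rigidH}]
$(1)$ Let $X$ and $Y$ be simply connected $p$-local co-$H$-spaces of finite type. If $\bar A(X)\simeq\bar A(Y)$, or merely $\Sigma\bar A(X)\simeq\Sigma\bar A(Y)$, then $X\simeq Y$.

$(2)$ Let $X$ and $Y$ be connected $p$-local $H$-spaces of finite type. If $\Sigma X\simeq\Sigma Y$ or $\bar A(\Sigma X)\simeq\bar A(\Sigma Y)$, then $X\simeq Y$.
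\end{theorem}

The $p$-local Gray correspondence in \cite[Theorem 1.2]{HW} also depends on the refuted statement. We do not decide whether it holds.

Several of our ideas have precedents. Normal endomorphisms are modelled on Fitting's proof for groups \cite{Fitting}, and our central maps are those induced by the cyclic and cocyclic maps of Varadarajan \cite{Var}. Splitting by telescopes is classical; see \cite{Wilk,FP}. For modules over a local ring which is not henselian, cancellation survives although uniqueness may fail \cite{Evans}, and monoids of modules have been studied by embedding them in free monoids \cite{Wiegand,Facchini}. Twisting a space by $p$-adic numbers is familiar from the theory of spaces with the same $n$-type for all $n$ \cite{MM}.

The paper is arranged as follows. Section 2 develops a Fitting lemma for spaces without multiplication. Section 3 proves cancellation, Section 4 proves uniqueness, and Section 5 gives the counterexamples. Section 6 treats rigidity. Spaces are pointed and of CW type, and $P^n$ denotes the $n$-th Postnikov section. Wedges are completed when $R=\Z_p$. A space is \emph{indecomposable} if it is not contractible and is not a product (respectively, a wedge) of two non-contractible spaces. For $H$-spaces (respectively, simply connected co-$H$-spaces) this agrees with ``irreducible'' in \cite{HW}.

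\section{Normal endomorphisms and Fitting decomposition}
\noindent We treat products and wedges together. Let $\mathcal C$ and $F$ be one of the following pairs, consisting of a category and a functor to graded $R$-modules of finite type.

\begin{itemize}
\item[(P)] $\mathcal C$ is the homotopy category of $R$-spaces. Here $F_n(X)=\pi_n(X)$ for $n\geq2$, and $F_1(X)$ is the sum of the lower central quotients of $\pi_1(X)$.
\item[(W)] $\mathcal C$ is the \emph{opposite} of the homotopy category of simply connected $R$-spaces, and $F_n(X)=\tilde H^n(X;R)\oplus\tilde H^n(X;R/pR)$.
\end{itemize}

\noindent The second summand in (W) is zero when $R=\Q$, and is included only for use in Section 6. In Sections 2--4 the symbol $\times$ and the word ``factor'' refer to the product of $\mathcal C$, which in case (W) is the wedge, except where we explicitly discuss maps of spaces. The functor $F$ preserves finite products, and also products of families whose connectivity tends to infinity. Since our spaces have finite type, every decomposition into non-contractible factors is of this kind.

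Let $\mathfrak m$ be the maximal ideal of $R$, let $k=R/\mathfrak m$, and put $\bF=F\otimes_Rk$. A bar denotes reduction modulo $\mathfrak m$. By the Whitehead theorem, a morphism inducing an isomorphism on $F$ is an isomorphism. A surjective endomorphism of a finitely generated module is bijective, so Nakayama's lemma gives:
\begin{equation}\label{nak}
\text{an endomorphism of $X$ which is bijective on $\bF(X)$ is an automorphism.}
\end{equation}

A linear map $F(X)\to F(Y)$ is \emph{realized} if it is induced by a morphism. We write linear maps and morphisms on products as formulas in several variables. Substituting realized formulas into one another gives a realized formula.

\begin{definition}
A linear map $c\colon F(V)\to F(X)$ is \emph{central} if $(x,v)\mapsto x+cv$ is realized by a morphism $X\times V\to X$. An endomorphism $a$ of $F(X)$ is \emph{normal} if $(x,y)\mapsto ax+(1-a)y$ is realized and $a(1-a)$ is central. A \emph{projection} of $X$ is the idempotent of $F(X)$ determined by the first factor of a decomposition $X\cong X'\times X''$.
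\end{definition}

If $\theta$ realizes $x+cv$, then $\theta(-,*)$ is an automorphism inducing the identity. Composing with its inverse, we may and do assume that $\theta(x,*)=x$ in $\mathcal C$.

Write $f\sim_ng$ if the corresponding maps of spaces satisfy $P^nf\simeq P^ng$. This relation is compatible with composition and with the products of $\mathcal C$, and it implies that $f$ and $g$ agree on $F_{\leq n}$. The next lemma collects the topology needed for cancellation.

\begin{lemma}\label{top}
$(1)$ If $f_i\sim_{n_i}f_{i+1}$ and $n_i\to\infty$, then the degreewise limit of the maps $F(f_i)$ is realized.

$(2)$ If an endomorphism $g$ of $X$ is zero on $F_{\leq n+1}$, then some power of $g$ is $\sim_n*$.

$(3)$ If $e$ is an idempotent of $F(X)$ and $ex+(1-e)y$ is realized, then $e$ is a projection.

$(4)$ Let $H$ be $\Omega\Sigma X$ in case {\rm(P)} and $\Sigma\Omega X$ in case {\rm(W)}, completed if $R=\Z_p$. Every central endomorphism $c$ of $F(X)$ factors as $c=\rho\iota$, with $\iota\colon F(X)\to F(H)$ and $\rho\colon F(H)\to F(X)$ realized. Moreover, $rc$ is realized for every $r\in R$.
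\end{lemma}

\begin{proof}
In this proof we work with maps of spaces.

$(1)$ The map $[X,Y]\to\lim_n[X,P^nY]$ is onto.

$(2)$ In case (P), $g$ kills the abelianization of the nilpotent group $\pi_1(X)$. Hence a power of $g$ kills $\pi_1(X)$ and lifts to the universal cover. If $g^i$ lifts to the $(j-1)$-connected cover and $2\leq j\leq n$, then $g^{i+1}$ lifts to the $j$-connected cover.

In case (W), universal coefficients show that $g^2$ kills $\tilde H^{\leq n}(X;\pi)$ for every finitely generated $R$-module $\pi$. If $g^i$ is null as a map to $P^{j-1}X$ and $j\leq n$, then as a map to $P^jX$ it factors through $K(\pi_jX,j)$. So $g^{i+2}$ is null as a map to $P^jX$.

$(3)$ Let $T$ and $T'$ be the telescopes of self-maps $g$ and $g'$ realizing $e$ and $1-e$. In case (P), $F$ commutes with telescopes, so $X\to T\times T'$ is an equivalence.

In case (W), complete the telescopes if $R=\Z_p$. They have finite type. For $\Z_p$ and $\Q$ this is seen from homology with coefficients in $k$. For $\Zl$, universal coefficients give $(g_*^2-g_*)^2=0$ on homology, so $H_*(T)$ is a summand of $H_*(X)$, and likewise for $T'$. The Milnor sequence gives $F(T)=eF(X)$ and $F(T')=(1-e)F(X)$. Thus the given map $X\to X\vee X$, followed by $X\vee X\to T\vee T'$, is an equivalence.

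$(4)$ In case (P), we have $\theta\colon X\times X\to X$ with $\theta(x,*)=x$. The map $y\mapsto\theta(-,y)$ takes values in the monoid of self-maps of $X$, so it extends over the James construction $JX\simeq\Omega\Sigma X$. Evaluation at the base point gives the factorization.

In case (W), we have $\theta\colon X\to X\vee X$ with components $1$ and $g$, where $g$ realizes $c$. Both components of $(g\vee1)\theta$ are $g$. The homotopy pullback of $X\vee X\to X\times X$ along the diagonal is $\Sigma\Omega X$ \cite{Ganea}, so $g$ lifts to $H$. Completion preserves this pullback of simply connected spaces.

In both cases the degree $r$ self-map of $K(R,1)$ acts on the outer loop or suspension coordinate of $H$, and it induces multiplication by $r$ on $F(H)$.
\end{proof}

Our basic observation is part $(2)$ of the following lemma. Two decompositions of the same space supply enough addition to replace an $H$-structure.

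\begin{lemma}\label{calc}
$(1)$ The central maps $F(V)\to F(X)$ form an additive group. If $c$ is central and $g$ is realized, then $cg$ is central and $g+c$ is realized, whenever these are defined.

$(2)$ Let $e$ and $f$ be projections of $W$, and let $X$ be the factor belonging to $e$. Then $efe$ is normal on $F(X)$.

$(3)$ If $a$ is normal, and $z$ and $az$ are central, then $a+z$ is normal.

$(4)$ If $a$ is normal and $c=a(1-a)$, then $c^2Q(a)$ is central for every $Q\in R[t]$.
\end{lemma}

\begin{proof}
$(1)$ The shear $(x,v)\mapsto(x+cv,v)$ is realized by an automorphism, whose inverse shows that $-c$ is central. The rest follows by substitution.

$(2)$ Write $W=X\times X'$ and $a=efe$. The formula $fw+(1-f)w'$ is realized. Restricting both variables to $X$ and projecting to $X$ gives $ax+(1-a)y$. Now substitute instead $w=(x,x')$ and $w'=(x,0)$, and project to $X$. The result is $x+efx'$, so $ef(1-e)\colon F(X')\to F(X)$ is central. Therefore $a-a^2=ef(1-e)\cdot(1-e)fe$ is central.

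$(3)$ The formula $\bigl(ax+(1-a)y\bigr)+zx-zy$ is realized. Also
\[
(a+z)(1-a-z)=a(1-a)+z(1-a)-az-z^2
\]
is central by $(1)$.

$(4)$ We have $rc^2a^j=c\cdot(rc)\cdot a^j$, and $rc$ is realized by Lemma \ref{top}(4).
\end{proof}

The \emph{Fitting idempotent} of an endomorphism of $\bF(X)$ is, in each degree, the idempotent onto the part where the endomorphism is invertible, along the part where it is nilpotent. Call a polynomial \emph{split} if it is a product $\chi^0\chi^1$ of monic polynomials in $R[t]$, where $\bar\chi^0$ is a power of $t$ and $\chi^1(0)$ is a unit. An endomorphism $a$ is \emph{split in degree $n$} if $\chi(a)=0$ on $F_n(X)$ for some split $\chi$.

\begin{lemma}\label{fitting}
Let $a$ be normal. Then the Fitting idempotent of $\bar a$ is the reduction of a normal endomorphism $b$. If $a$ is split in every degree, then $b$ can be chosen to be a projection.
\end{lemma}

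\begin{proof}
Put $c=a(1-a)$ and $D_0=t^2(t-1)^2$. For $n\geq1$ choose a monic $\chi_n$ with $\chi_n(a)=0$ on $F_{\leq n+1}$. By Lemmas \ref{calc}(4) and \ref{top}(2), some power $(c^2\chi_n(a))^{k_n}$, with $k_n\geq1$, is realized by a morphism $\nu_n\sim_n*$. Put $D_n=D_{n-1}(D_0\chi_n)^{k_n}$.

For any polynomials $Q_n\in R[t]$, the sum
\[
z=\sum_{n\geq0}D_n(a)Q_n(a)
\]
is finite in each degree. We claim that $z$ is central. By Lemma \ref{calc}(4) there are morphisms $h_0$ realizing $x+D_0(a)Q_0(a)y$ and $\theta_n$ realizing $x+D_{n-1}(a)Q_n(a)y$. Put
\[
h_n(x,y)=\theta_n\bigl(h_{n-1}(x,y),\nu_ny\bigr).
\]
Then $h_n\sim_nh_{n-1}$, and Lemma \ref{top}(1) proves the claim.

Let $G_0=3t^2-2t^3$, so that $G_0\equiv0\pmod{t^2}$ and $G_0\equiv1\pmod{(t-1)^2}$. The difference $G_0(a)-a=2ca-c$ is central. Both it and $z$ commute with $a$, so
\[
b=G_0(a)+z
\]
is normal by Lemma \ref{calc}(1) and (3), for every choice of the $Q_n$.

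Write $\bar D_n=t^{d_n}E_n$ with $E_n(0)\neq0$. For $n\geq1$ choose $\bar G_n\in k[t]$ congruent to $0$ modulo $t^{d_n}$ and to $1$ modulo $E_n$. Then $\bar G_{n+1}-\bar G_n=\bar D_n\bar Q_n$ for some $\bar Q_n$. Lifting these polynomials to $R[t]$ makes $\bar b$ the Fitting idempotent.

If $a$ is split in every degree, take the $\chi_n$ split. This gives factorizations $D_n=D_n^0D_n^1$ with comaximal factors, compatible as $n$ increases. Choose $G_n\in R[t]$ congruent to $0$ modulo $D_n^0$ and to $1$ modulo $D_n^1$, and define $Q_n$ by $G_{n+1}-G_n=D_nQ_n$. Then $b$ is itself idempotent, and Lemma \ref{top}(3) applies.
\end{proof}

\section{Ideal factors and the cancellation theorem}
\noindent Over $\Zl$, a Fitting idempotent need not come from a decomposition of the space. We therefore admit such idempotents as factors in their own right.

\begin{definition}
An \emph{ideal projection} of $X$ is an idempotent $e$ of $\bF(X)$ such that $ex+(1-e)y$ is the reduction of a morphism $X\times X\to X$.
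\end{definition}

\begin{lemma}\label{lift}
If $e$ and $f$ are ideal projections of $X$, then $efe$ is the reduction of a normal endomorphism. Hence the Fitting idempotent of $efe$ is an ideal projection.
\end{lemma}

\begin{proof}
Let $\mu_e$ and $\mu_f$ be morphisms as in the definition. Define endomorphisms of $X^3$ by
\[
\phi(x,y,z)=\bigl(\mu_e(x,y),\mu_e(y,x),z\bigr),\qquad
\psi(x,y,z)=\bigl(\mu_f(x,z),y,\mu_f(z,x)\bigr).
\]
Their reductions are involutions, so they are automorphisms by \eqref{nak}. Let $q$ be the projection onto the first factor. Apply Lemma \ref{calc}(2) to $q$ and $(\psi\phi)^{-1}q(\psi\phi)$. The $(1,1)$-entries of $\bar\psi\bar\phi$ and of its inverse $\bar\phi\bar\psi$ are $fe$ and $ef$, so the resulting normal endomorphism reduces to $ef\cdot fe=efe$. The last assertion follows from Lemma \ref{fitting}.
\end{proof}

The next lemma assembles infinitely many maps into one. It allows us to compare spaces themselves, and not only their Postnikov sections.

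\begin{lemma}\label{sum}
Let $f_1,f_2,\ldots$ be pairwise orthogonal ideal projections of $Y$, and let $g_0,g_1,\ldots$ be morphisms $X\to Y$. Then
\[
\Bigl(1-\sum_{i\geq1}f_i\Bigr)\bar g_0+\sum_{i\geq1}f_i\bar g_i
\]
is the reduction of a morphism.
\end{lemma}

\begin{proof}
Let $f$ be an ideal projection of $Y$ which vanishes on $\bF_{\leq n+1}$. We claim that $(1-f)x+fy$ is the reduction of a morphism $\mu$ with $\mu\sim_n\pr_1$.

By Lemma \ref{lift}, $f=\bar b$ for a normal $b$. By the Cayley--Hamilton theorem, there is a monic $\chi$, with $\bar\chi$ a power of $t$, such that $\chi(b)=0$ on $F_{\leq n+1}$. Choose $G\in R[t]$ congruent to $0$ modulo $t^2\chi$ and to $1$ modulo $(t-1)^2$. In the notation of the proof of Lemma \ref{fitting}, $G-G_0$ is divisible by $D_0$, so $G(b)$ is realized. It vanishes on $F_{\leq n+1}$ and reduces to $f$. By Lemma \ref{top}(2), a power of it is realized by some $\nu\sim_n*$, and $\bar\nu=f$.

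Let $\mu_0$ reduce to $(1-f)x+fy$. Put $\mu_1(x,y)=\mu_0(x,\nu y)$ and $\alpha=\mu_0(-,*)$. Then $\mu_1$ has the same reduction as $\mu_0$, and $\mu_1\sim_n\alpha\,\pr_1$. As before, $\phi(x,y)=(\mu_1(x,y),\mu_1(y,x))$ is an automorphism whose reduction is an involution. Put $\beta=\pr_1\phi^{-1}(-,*)$. Then $\bar\beta=1-f$, and
\[
\alpha\beta\sim_n\mu_1\phi^{-1}(-,*)=1.
\]
So $\mu(x,y)=\mu_1(\beta x,y)$ proves the claim.

Only finitely many $f_i$ are nonzero in any one degree. Hence we can choose $\mu^{(i)}$ reducing to $(1-f_i)x+f_iy$, with $\mu^{(i)}\sim_{n_i}\pr_1$ and $n_i\to\infty$. Put $h_0=g_0$ and $h_i=\mu^{(i)}(h_{i-1},g_i)$. Then $h_i\sim_{n_i}h_{i-1}$, and Lemma \ref{top}(1) gives the required morphism.
\end{proof}

For idempotents, write $f\leq e$ if $ef=fe=f$.

\begin{lemma}\label{primitive}
Let $\mathcal E$ be either the set of ideal projections of $X$ or the set of projections of $X$. Then $\mathcal E$ is closed under orthogonal sums, and under differences $e-f$ with $f\leq e$. Moreover, $1$ is an orthogonal sum of primitive elements of $\mathcal E$, that is, of minimal nonzero elements.
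\end{lemma}

\begin{proof}
For sums of ideal projections, apply Lemma \ref{sum} to the morphisms $g_0=\pr_2$ and $g_i=\pr_1$ from $X\times X$ to $X$. For projections, use the last paragraph of its proof with $F$ in place of $\bF$, followed by Lemma \ref{top}(3). In this case $\mu^{(i)}$ is given directly by the decomposition defining $f_i$. Differences follow from $e-f=1-\bigl((1-e)+f\bigr)$. Consequently $\mathcal E$ also contains the limit of any decreasing sequence in $\mathcal E$.

Let $0\neq e\in\mathcal E$, and let $n$ be the lowest degree in which $e$ is nonzero. Consider the elements $f\leq e$ of $\mathcal E$ which are nonzero in degree $n$. A chain of these stabilizes in each degree, so it has a lower bound which is the limit of a decreasing sequence. By Zorn's lemma there is a minimal such $f$. It is primitive, since in a splitting $f=f'+f''$ one summand is nonzero in degree $n$. Now start with $e=1$, replace $e$ by $e-f$, and repeat. Each degree is exhausted after finitely many steps.
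\end{proof}

Define a category $\mathcal K$ as follows. An object is a pair $A=(X,e)$, where $e$ is an ideal projection of $X$, and we put $\bF(A)=e\bF(X)$. A morphism $(X,e)\to(Y,f)$ is a linear map $e\bF(X)\to f\bF(Y)$ of the form $x\mapsto f\bar gx$, with $g$ a morphism of $\mathcal C$. This category has products, namely $(X\times Y,e\oplus f)$. We write $X$ for $(X,1)$. We shall use two facts.

\begin{itemize}
\item[(a)] \emph{If there are bijective morphisms $A\to B$ and $B\to A$, then $A\cong B$.} It suffices to invert a bijective endomorphism $e\bar g$ of $(X,e)$. The map $e\bar ge+(1-e)$ is the reduction of an endomorphism of $X$, which is invertible by \eqref{nak}.
\item[(b)] \emph{Decompositions of $(X,e)$ into two factors correspond to expressions $e=e_1+e_2$ as a sum of orthogonal ideal projections.} Given $e_1$ and $e_2$, the formula $e_1x+(1-e_1)y$ inverts the morphism $(X,e)\to(X,e_1)\times(X,e_2)$. Conversely, given a decomposition, extend its two idempotents by zero on $\ker e$. Then $e_1x+e_2y$ is a reduction, and hence so is $e(e_1x+e_2y)+(1-e)y=e_1x+(1-e_1)y$.
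\end{itemize}

We call the nonzero indecomposable objects of $\mathcal K$ \emph{ideal primes}.

\begin{lemma}\label{exchange}
Let $A$ be an ideal prime, and suppose that $A\times A'\cong B\times B'$ in $\mathcal K$. Then, possibly after interchanging $B$ and $B'$, there is an object $B_0$ with $B\cong A\times B_0$ and $A'\cong B_0\times B'$.
\end{lemma}

\begin{proof}
Let $u\colon A\to B$ and $v\colon B\to A$ be the components of the isomorphism and of its inverse. Define $u'$ and $v'$ likewise for $B'$, so that $vu+v'u'=1$. By (b) and Lemmas \ref{lift} and \ref{primitive}, the Fitting idempotent of $vu$ gives a decomposition of $A$. So it is $0$ or $1$. Thus either $vu$ or $v'u'$ is bijective, and we may assume that $vu$ is.

The Fitting decomposition of $uv$ is then $\bF(B)=\im u\oplus\ker v$. By the same lemmas, it gives a decomposition $B\cong B_1\times B_0$. The components $A\to B_1$ and $B_1\to A$ are bijective, so $A\cong B_1$ by (a). Their bijectivity also says that, in the total vector space, $\bF(A)$ is a complement of $\bF(B_0\times B')$ and $\bF(B_1)$ is a complement of $\bF(A')$. Hence the components $B_0\times B'\to A'$ and $A'\to B_0\times B'$ are bijective, and (a) applies again.
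\end{proof}

For an ideal prime $A$, let $m_A(B)$ be the largest $m$ such that $A^m$ is a factor of $B$ in $\mathcal K$. It is finite, because $\bF(B)$ has finite type.

\begin{theorem}\label{ideal}
$(1)$ We have $m_A(B\times B')=m_A(B)+m_A(B')$.

$(2)$ If $1=\sum e_i$ is an orthogonal sum of primitive ideal projections of $X$, then exactly $m_A(X)$ of the objects $(X,e_i)$ are isomorphic to $A$.

$(3)$ Two spaces $X$ and $Y$ of $\mathcal C$ are homotopy equivalent if and only if $m_A(X)=m_A(Y)$ for every ideal prime $A$.
\end{theorem}

\begin{proof}
$(1)$ By Lemma \ref{exchange}, if $A$ is a factor of a product then it is a factor of one of the two terms. The same lemma with $B=A$ shows that $A$ can be cancelled. Indeed, in one alternative $B_0$ is zero, and in the other both $A'$ and $B'$ are isomorphic to $A\times B_0$. These two facts give additivity.

$(2)$ Split $X$ in $\mathcal K$ as the product of $(X,e_1),\ldots,(X,e_j)$ and a remainder. For large $j$ the remainder vanishes in a degree where $A$ does not. Now use $(1)$.

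$(3)$ Suppose the multiplicities agree. By Lemma \ref{primitive} and $(2)$, there are orthogonal sums $1=\sum e_i$ on $X$ and $1=\sum f_i$ on $Y$ with $(X,e_i)\cong(Y,f_i)$. The $i$-th isomorphism, extended by zero on $\ker e_i$, is the reduction of a morphism $g_i\colon X\to Y$. By Lemma \ref{sum}, the bijection $\sum f_i\bar g_i$ is the reduction of a morphism $X\to Y$. By symmetry there is also a morphism $Y\to X$ with bijective reduction. So $X\simeq Y$ by \eqref{nak}. The converse is clear.
\end{proof}

\begin{theorem}\label{cancel}
In $\mathcal C$, if $X\times Z\cong Y\times Z$, or if $X^m\cong Y^m$ with $m\geq1$, then $X\simeq Y$.
\end{theorem}

\begin{proof}
In either case Theorem \ref{ideal}(1) gives $m_A(X)=m_A(Y)$ for all $A$. Apply Theorem \ref{ideal}(3).
\end{proof}

\section{The unique decomposition theorem}
\noindent To pass from ideal factors to actual ones, we need split endomorphisms. Over $\Q$ and $\Z_p$ every monic polynomial is split, in the second case by Hensel's lemma. So assume, until Theorem \ref{unique}, that $R=\Zl$, and put $U=F\otimes\Q$.

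An endomorphism $a$ is split in degree $n$ as soon as its characteristic polynomial on $U_n(X)$ is split. This is because the torsion of $F_n(X)$ is finite, and so is killed by some $a^i(a^j-1)$ with $j\geq1$. In particular, it is enough that the eigenvalues on $U_n(X)$ be rational.

Let $c=\rho\iota$ be a central endomorphism, factored through $H$ as in Lemma \ref{top}(4). Write $U(X)=U'\oplus U''$, where $c$ is invertible on $U'$ and degreewise nilpotent on $U''$. Let $\delta$ be a graded endomorphism of $U'$, extended by zero on $U''$. Since $\ker\iota\subset U''$, we can solve $\gamma\iota=\iota c^{-1}\delta$. Therefore
\begin{equation}\label{through}
\delta=\rho\gamma\iota
\end{equation}
for a graded endomorphism $\gamma$ of $U(H)$ having the same rank as $\delta$ in each degree. Every such $\gamma$ is induced by a self-map of $H_\Q$, which is a product of Eilenberg--MacLane spaces in case (P) and a wedge of spheres in case (W).

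Put $n_0=1$ in case (P) and $n_0=2$ in case (W). Call $X$ \emph{bounded} if it satisfies condition $(2)$, respectively $(2')$, of Theorem \ref{Iunique}.

\begin{lemma}\label{perturb}
Let $a$ be normal on $F(X)$. Let $S=\{n_0\}$ or, if $X$ is bounded, let $S$ be the set of all degrees. Then there is a normal $a'$ with $\bar a'=\bar a$ which is split in the degrees in $S$ and agrees with $a$ on $U_n(X)$ for $n\notin S$.
\end{lemma}

\begin{proof}
Use the notation above with $c=a(1-a)$. If $X$ has finitely many nonzero homology groups, then every morphism $X\to H$ is zero on $U$ in high degrees. So in all cases $U'_S=\bigoplus_{n\in S}U'_n$ is finite dimensional.

We claim that if $\gamma$ has rank one and is concentrated in a degree in $S$, then a nonzero multiple of $\rho\gamma\iota$ is induced by an endomorphism of $X$. In degree $n_0$, a multiple of $\gamma$ is induced by a self-map of $H$ which factors through $S^1_{(p)}$ in case (P). In case (W) we use the suspension of a self-map of $\Omega X$ which factors through $S^1_{(p)}$.

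For bounded $X$ we use the following standard fact \cite{HMR}. For $p$-local spaces $V$ and $Z$ of finite type, with $Z$ simply connected, the homomorphism $[V,\Omega P^NZ]\to[V,\Omega P^NZ_\Q]$ is a rationalization of nilpotent groups. In particular, every element of the target has a positive power in the image. Take $N$ large. In case (P), with $V=X$ and $Z=\Sigma X$, we get a map $X\to P^{N-1}H$ inducing a multiple of $\gamma\iota$. If $X$ has finitely many nonzero homotopy groups, compose it with $P^{N-1}\rho$. Otherwise lift it to $H$, which is possible as the obstruction groups vanish, and compose with $\rho$. In case (W), with $V=\Omega X$ and $Z=X$, we get a map of spaces $\Sigma\Omega X\to P^NX$. Precompose it with the map $X\to\Sigma\Omega X$ realizing $\rho$, and lift to $X$. This proves the claim.

By the claim and \eqref{through}, there are finitely many realized endomorphisms $g_i$ such that the maps $c^2g_i$ on $U(X)$ span the graded endomorphisms of $U'_S$, extended by zero. For $r_i\in pR$ put $z=\sum r_ic^2g_i$. Then $\bar z=0$, and $a+z$ is normal by Lemma \ref{calc}.

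Choose a graded $a$-invariant $R$-lattice $L$ in $U'_S$. For large $j$, the maps $z$ induce all graded endomorphisms of $L$ which are divisible by $p^j$. Take the Fitting decomposition of $a$ on $L/p^jL$, and lift bases of its two summands to $L$. In the resulting basis, $a$ is congruent modulo $p^j$ to a block diagonal matrix with one block invertible and the other nilpotent modulo $p$. Choose $z$ so that $a'=a+z$ acts on $L$ by this matrix. Its characteristic polynomial is split. On $U''$ the eigenvalues of $a'=a$ are $0$ and $1$, so the lemma follows.
\end{proof}

\begin{lemma}\label{four}
Let $e$ and $f$ be projections of $W$. If $efe$ has an irrational eigenvalue on $U_n(W)$, where $n>n_0$, then $W_\Q$ has a factor $K(\Q^4,n)$ in case {\rm(P)}, and a summand $\bigvee^4S^n_\Q$ in case {\rm(W)}.
\end{lemma}

\begin{proof}
Let $W=X\times X'$ be the decomposition belonging to $e$, and write
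\[
f=\begin{pmatrix}a&v\\u&a'\end{pmatrix}.
\]
Since $f^2=f$, we have $vu=a(1-a)$ and $uv=a'(1-a')$. These are central by Lemma \ref{calc}(2), so $c=vu\oplus uv$ is central on $W$. The irrational eigenvalue of $a$ has a different Galois conjugate, and neither of them is $0$ or $1$. So the part of $U_n(X)$ on which $vu$ is invertible has dimension at least $2$. The same then holds for $uv$ on $U_n(X')$. Hence the part $U'_n$ of $U_n(W)$ on which $c$ is invertible has dimension at least $4$.

Now work with $W_\Q$. Let $\epsilon$ be the idempotent onto $U'_n$, along $U''_n$ and all other degrees. By \eqref{through}, $c^{-1}\epsilon$ is realized, so $\epsilon=c\cdot c^{-1}\epsilon$ is central. Then $y+\epsilon x-\epsilon y$ is realized, and $\epsilon$ is a projection by Lemma \ref{top}(3). The corresponding factor has $F$ concentrated in degree $n$ and of dimension at least $4$.
\end{proof}

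\begin{theorem}\label{unique}
Every object $W$ of $\mathcal C$ is a product of indecomposable factors. They are unique up to order and homotopy equivalence under any of the conditions of Theorem \ref{Iunique}.
\end{theorem}

\begin{proof}
By Lemma \ref{primitive}, $1$ is an orthogonal sum of primitive projections. The corresponding factors $X_i$ are indecomposable, and $W\to\prod X_i$ is an isomorphism on $F$. This proves existence.

Assume one of the conditions. Each of them passes to factors of $W$. Let $e$ and $f$ be projections of $W$, and consider the normal endomorphism $a=efe$ on the factor belonging to $e$. It has the same reduction as a normal endomorphism which is split in every degree. This is automatic over $\Q$ and $\Z_p$. For bounded $W$ it is Lemma \ref{perturb}. Under condition $(3)$ or $(3')$ it follows from Lemma \ref{four}, together with Lemma \ref{perturb} for $S=\{n_0\}$. By Lemma \ref{fitting}, the Fitting idempotent of $\bar a$ is therefore the reduction of a projection of that factor.

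Suppose that $W\cong X\times X'\cong Y\times Y'$ with $X$ indecomposable, and let $u,v,u',v'$ be the components as in Lemma \ref{exchange}. By the previous paragraph, the Fitting idempotent of $\bar v\bar u$ is $0$ or $1$. After interchanging $Y$ and $Y'$ if necessary, $\bar v\bar u$ is bijective. The previous paragraph, applied to $uv$, gives $Y\cong Y_1\times Y_0$ with $\bF(Y_1)=\im\bar u$ and $\bF(Y_0)=\ker\bar v$. Then $X\simeq Y_1$ by \eqref{nak}. Thus $X$ is a factor of $Y$ or of $Y'$.

Finally, let $W\cong\prod X_i\cong\prod Y_j$ with all factors indecomposable. The products $\prod_{j>N}Y_j$ become arbitrarily highly connected. So, applying the last paragraph repeatedly, we find that any given $X_i$ is equivalent to some $Y_j$. Cancel these two factors by Theorem \ref{cancel}, and repeat. It follows that each homotopy type occurs at least as often among the $Y_j$ as among the $X_i$. By symmetry it occurs equally often.
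\end{proof}

\section{Failure of unique decomposition for spaces of finite type}
\noindent From now on $R=\Zl$, and $\times$ and $\vee$ have their usual meanings. Our examples are $p$-adically decomposable spaces whose pieces are held together by an irrational number. Let
\[
\Lambda=R[\omega]/(\omega^2-\omega+p).
\]
The polynomial $t^2-t+p$ is irreducible over $\Q$, but it has roots $\lambda$ and $1-\lambda$ in $\Z_p$, with $\lambda\equiv1\pmod p$. Define ring maps $\sigma,\tau\colon\Lambda\to\Z_p$ by $\sigma(\omega)=\lambda$ and $\tau(\omega)=1-\lambda$. Both are injective, and $(\sigma,\tau)\colon\Lambda\otimes\Z_p\to\Z_p^2$ is an isomorphism. We shall use the following fact:
\begin{equation}\label{noidem}
\text{an $R$-linear idempotent $\epsilon$ of $\Lambda$ with $\sigma\epsilon\in\Z_p\sigma$ is $0$ or $1$.}
\end{equation}
Indeed, if $\sigma\epsilon=s\sigma$ then $s^2=s$, and $\sigma$ is injective.

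Put $\Delta=\mathrm{diag}(1,p)$, $\Delta'=\mathrm{diag}(p,1)$, and
\[
g=\begin{pmatrix}\omega&1-\omega\\1-\omega&\omega\end{pmatrix},\qquad
h=\begin{pmatrix}\lambda&(1-\lambda)/p\\p(1-\lambda)&\lambda\end{pmatrix},\qquad
h'=\begin{pmatrix}0&1\\1&0\end{pmatrix}h.
\]
Since $(2\omega-1)^2=1-4p$ is a unit, $g\in GL_2(\Lambda)$ and $h,h'\in GL_2(\Z_p)$. With $\sigma$ and $\tau$ applied coordinatewise, a direct calculation gives the following identities of maps $\Lambda^2\to\Z_p^2$:
\begin{equation}\label{matrices}
\Delta\sigma g=h\Delta\sigma,\qquad \Delta'\tau g=h'\Delta\tau.
\end{equation}

Let $\mathbb S$ be the $p$-complete sphere spectrum. For a space $Z$, let $C^n(Z)\subset H^n(Z;\Z_p)$ be the image of $[\Sigma^\infty Z,\Sigma^n\mathbb S]$. This $\Z_p$-submodule is natural in $Z$, and is invariant under suspension and $p$-completion. We write $\mathcal P^1$ for the first Steenrod power, meaning $Sq^2$ if $p=2$.

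Let $y$ generate $H^2(\CP;\Z)$, and let $N$ be the homotopy fibre of $py^2\colon\CP\to K(\Z,4)$. The inclusion of the bottom cell $S^2\to N$ is a rational equivalence.

\begin{lemma}\label{log}
We have $C^2(\CP)=0$ and $C^2(N)=0$. Moreover $\mathcal P^1y\neq0$ in $H^*(N;\Fp)$.
\end{lemma}

\begin{proof}
The fibre $K(\Z,3)$ of $N\to\CP$ is acyclic in mod $p$ $K$-theory \cite{AH}. So both spaces have $p$-adic $K$-theory $\Z_p[[x]]$, with $\psi^lx=(1+x)^l-1$. A stable map to $\Sigma^2\mathbb S$ of degree $d$ on the bottom cell gives a class $\xi=dx+\cdots$ with $\psi^l\xi=l\xi$ for all $l$ prime to $p$. This forces $\xi=d\log(1+x)$, whose coefficients lie in $\Z_p$ only if $d=0$.

The mod $p$ fundamental class of $K(\Z,3)$ transgresses to zero, and it generates $H^*(K(\Z,3);\Fp)$ as an algebra over the Steenrod algebra. By the Leray--Hirsch theorem, $\mathcal P^1y=y^p$ is nonzero in $H^*(N;\Fp)$.
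\end{proof}

\begin{theorem}\label{failure}
For $i,j\in\{0,1\}$ there are $(n-1)$-connected $p$-local spaces of finite type as follows.

$(1)$ For $n\geq2$, there are infinite loop spaces $X_{ij}$, rationally equivalent to $K(\Q^2,n)$, with $X_{00}\times X_{11}\simeq X_{01}\times X_{10}$.

$(2)$ For $n\geq3$, there are suspensions $Y_{ij}$, rationally equivalent to $S^n\vee S^n$, with $Y_{00}\vee Y_{11}\simeq Y_{01}\vee Y_{10}$.

\noindent In both cases, decomposing the four spaces into indecomposables gives two inequivalent decompositions of the same space.
\end{theorem}

\begin{proof}
$(1)$ Let $\mathbb S'$ be the $(2p-3)$-rd Postnikov section of $\mathbb S$. Its nonzero homotopy groups are $\Z_p$ in degree $0$ and $\Z/p$ in degree $2p-3$, and its $k$-invariant is $\mathcal P^1$. Let $E_{ij}$ be the homotopy pullback of
\[
\mathbb S\times\mathbb S'\longrightarrow H\Z_p\times H\Z_p\xleftarrow{\ (p^i\sigma,\,p^j\tau)\ }H\Lambda,
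\]
and put $X_{ij}=\Omega^\infty\Sigma^nE_{ij}$. Then $\pi_n(X_{ij})=\Lambda$, and the higher homotopy groups are finite $p$-groups.

The spectra $E_{00}\times E_{11}$ and $E_{01}\times E_{10}$ are the pullbacks of $\mathbb S^{\times2}\times\mathbb S'^{\times2}$ along the maps $(\Delta\sigma,\Delta\tau)$ and $(\Delta\sigma,\Delta'\tau)$ from $H(\Lambda^2)$. The matrices $h$ and $h'$ act on $\mathbb S^{\times2}$ and $\mathbb S'^{\times2}$. By \eqref{matrices}, together with $g$ they give an equivalence of the two pullbacks.

The map $E_{ij}\to\mathbb S$ shows that $p^i\sigma$ lies in $C^n(X_{ij})\subset\mathrm{Hom}(\Lambda,\Z_p)$. Choose $\ell\in\Lambda\otimes\Z_p$ with $\sigma(\ell)=0$ and $\tau(\ell)=p$. Since the $k$-invariant of $\mathbb S'$ has order $p$, the element $\ell$ is carried by a map $H\Z\to(E_{ij})^\wedge_p$. Hence it is the image of the bottom cell under a map
\[
\Sigma^{n-2}\CP\longrightarrow K(\Z,n)\longrightarrow(X_{ij})^\wedge_p.
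\]
By Lemma \ref{log}, every element of $C^n(X_{ij})$ vanishes on $\ell$. So $C^n(X_{ij})$ is a nonzero submodule of $\Z_p\sigma$. It is preserved by all self-maps. By \eqref{noidem}, every decomposition of $X_{ij}$ has exactly one factor which is not $n$-connected.

The first $k$-invariant of $X_{ij}$ has components $\mathcal P^1(p^i\bar\sigma)$ and $\mathcal P^1(p^j\bar\tau)$. These span the kernel of
\[
H^{n+2p-2}(K(\Lambda,n);\Fp)\longrightarrow H^{n+2p-2}(X_{ij};\Fp).
\]
Also $\mathcal P^1$ is injective on $H^n(K(\Lambda,n);\Fp)$, which has basis $\bar\sigma,\bar\tau$. Thus $\mathcal P^1$ has rank $i+j$ on $H^n(X_{ij};\Fp)$, and the same is true of the distinguished factor. So each of our two decompositions has exactly two factors which are not $n$-connected. The ranks of $\mathcal P^1$ on them are $0$ and $2$ in the first decomposition, and $1$ and $1$ in the second.

$(2)$ Let $N'\to N$ be the stage of a homology decomposition which carries the homology of $N$ through degree $2p$. Then $N'$ is a finite complex, it is rationally $S^2$, and $\mathcal P^1y\neq0$ on it. Let $N[d]$ be the homotopy pushout of $N\leftarrow S^2\xrightarrow{d}S^2$, and define $N'[d]$ in the same way. Put
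\[
Z_{ij}=\bigl(N[p^i]\vee N'[p^j]\bigr)^\wedge_p.
\]
The new bottom cells give a map $(S^2\vee S^2)^\wedge_p\to Z_{ij}$ which is an isomorphism on $\pi_2$ and on $\pi_*\otimes\Q$.

Let $M$ be a wedge of two $p$-local $2$-spheres with $H^2(M;R)=\Lambda$. Identify $M^\wedge_p$ with $(S^2\vee S^2)^\wedge_p$ so that the induced identification of cohomology groups is $(\sigma,\tau)$. This gives a map $M\to Z_{ij}$. Let $Y'_{ij}$ be the homotopy pullback of
\[
Z_{ij}\longrightarrow(Z_{ij})_\Q\longleftarrow M_\Q.
\]
The subspace $\pi_*M\otimes\Q$ is a rational form of the $\Q_p$-vector space $\pi_*Z_{ij}\otimes\Q$, and so is dense in it. By the Mayer--Vietoris sequence, $\pi_*Y'_{ij}$ is the preimage of this subspace in $\pi_*Z_{ij}$. Hence $Y'_{ij}$ is $p$-local of finite type, its completion is $Z_{ij}$, and $M\to Y'_{ij}$ is a rational equivalence and an isomorphism on $\pi_2$. Put $Y_{ij}=\Sigma^{n-2}Y'_{ij}$.

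Let $W=Y_{00}\vee Y_{11}$ and $W'=Y_{01}\vee Y_{10}$. Both receive rational equivalences from $L=\Sigma^{n-2}(M\vee M)$. The completion of $W$ is obtained from that of $L$ by gluing on $\Sigma^{n-2}(N\vee N)$ and $\Sigma^{n-2}(N'\vee N')$ along their bottom cells, and completing. On cohomology the gluing maps induce $\Delta\sigma$ and $\Delta\tau$. For $W'$ they induce $\Delta\sigma$ and $\Delta'\tau$.

Since $n\geq3$, the suspension coordinate realizes $h$ and $h'$ as self-equivalences of the two completed spaces being glued on. Also $g$ is realized by a self-equivalence of $L$. The gluing maps are determined by their effect on $H^n(-;\Z_p)$. So \eqref{matrices} gives an equivalence $W^\wedge_p\simeq(W')^\wedge_p$ compatible with this self-equivalence of $L$. By the arithmetic square \cite{DDK}, $W$ is the homotopy pullback of $W^\wedge_p\to(W^\wedge_p)_\Q\leftarrow L_\Q$, and likewise for $W'$. Hence $W\simeq W'$.

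The submodule $C^n(Y_{ij})\subset\Lambda\otimes\Z_p$ is nonzero, because the finite complex $N'[p^j]$ has a stable map of nonzero degree to $S^2$. It lies in $\ker\sigma$, by Lemma \ref{log} and the map $N\to N[p^i]$. So every self-map of $Y_{ij}$ preserves the line $\ker\sigma\subset\Lambda\otimes\Z_p$. By \eqref{noidem}, every wedge decomposition of $Y_{ij}$ has exactly one summand which is not $n$-connected.

Finally, $N\to N[d]$ has degree $d$ on $H_2$ and is an isomorphism on higher homology, and similarly for $N'$. So $\mathcal P^1$ has rank $2-i-j$ on $H^n(Y_{ij};\Fp)$. The two decompositions are now distinguished as in $(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Iiff}]
One direction is Theorem \ref{unique}. Conversely, suppose that $X_0\simeq K(\Q^4,n)\times X_1$ with $n\geq2$. Clearing the denominators of the $k$-invariants one at a time gives a $\Zl$-space $X'$ with rationalization $X_1$. Append a fixed decomposition of $X'$ to the two decompositions in Theorem \ref{failure}(1). Each homotopy type occurs only finitely often, so the results are still inequivalent. The argument for wedges is the same.
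\end{proof}

\begin{remark}
The argument in \cite{HW} breaks down in the proof of Lemma 2.4 there. It is asserted that, for an irreducible $H$-space, a sufficiently high Postnikov section has only one irreducible factor which is nontrivial in a given range of degrees. Let $X$ be the indecomposable factor of $X_{00}$ with $\pi_n(X)=\Lambda$. Multiplication by $\omega$ is realized on $E_{00}$, and hence on $\pi_n(X)$. Modulo $p$ it is neither invertible nor nilpotent. By Wilkerson's theorem \cite[Theorem 2.2]{HW}, every $P^mX$ with $m\geq n$ therefore has two irreducible factors which are not $n$-connected.
\end{remark}

\section{Homotopy rigidity of $\Omega$, $\Sigma$ and functorial retracts}
\noindent In this section homology has coefficients in $\Fp$, and multiplicities are taken in case (W). Write $X\approx_nY$ if there are maps in both directions which are isomorphisms on $H_{\leq n}$.

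\begin{lemma}\label{range}
Let $X$ and $Y$ be simply connected $p$-local co-$H$-spaces of finite type. Then $X\approx_nY$ if and only if $m_B(X)=m_B(Y)$ for every ideal prime $B$ with $\bF_{\leq n}(B)\neq0$.
\end{lemma}

\begin{proof}
Since $H^j(X;R)/p$ embeds naturally in $H^j(X;\Fp)$, a self-map is bijective on $H_{\leq n}$ if and only if it is bijective on $\bF_{\leq n}$. A comultiplication realizes $x+y$, so every realized endomorphism of $F(X)$ or $F(Y)$ is normal.

Let $u$ and $v$ be morphisms exhibiting $X\approx_nY$. By Lemma \ref{fitting}, the Fitting idempotents $e$ of $\bar v\bar u$ and $f$ of $\bar u\bar v$ are ideal projections. The maps $\bar u$ and $\bar v$ restrict to bijections between their images, so $(X,e)\cong(Y,f)$. The complementary factors vanish in degrees $\leq n$, so the stated multiplicities agree.

Conversely, suppose that they agree. By Theorem \ref{ideal}(2), $X$ and $Y$ have a common factor in $\mathcal K$ whose complements vanish in degrees $\leq n$. The morphisms through this factor show that $X\approx_nY$.
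\end{proof}

Let $X$ be as in the lemma, and let $I$ be the augmentation ideal of $H_*(\Omega X)$. This algebra is a tensor algebra \cite{Berstein}, and the homology suspension identifies $V=I/I^2$ with $\Sigma^{-1}\tilde H_*(X)$. So the associated graded algebra of the $I$-adic filtration is $T(V)$. This identification is natural for all maps of spaces, not only for co-$H$-maps.

\begin{definition}\label{filtered}
Let $A(V)=\bigoplus A_m(V)$ be a subfunctor of $T(V)$, graded by tensor length, with $A_1(V)=V$. A \emph{filtered realization} of $A$ on $X$ is a homotopy retract
\[
\bar A(X)\xrightarrow{\ i\ }\Omega X\xrightarrow{\ r\ }\bar A(X)
\]
such that $(ir)_*$ preserves the $I$-adic filtration and the induced idempotent of $T(V)$ has image $A(V)$.
\end{definition}

The loop space itself is a filtered realization of $T$. The geometric realizations of natural coalgebra retracts constructed in \cite{STW} are filtered in this sense; see also \cite[Section 2]{GTW}. They include the functors in \cite[Question 1]{HW}.

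\begin{theorem}\label{rigidcoH}
Let $X$ and $Y$ be simply connected $p$-local co-$H$-spaces of finite type, with filtered realizations of the same functor $A$. If $\Sigma\bar A(X)\simeq\Sigma\bar A(Y)$, then $X\simeq Y$.
\end{theorem}

\begin{proof}
Put $\psi=(ir)_*$ and $q=\mathrm{ev}\circ\Sigma i\colon\Sigma\bar A(X)\to X$. The evaluation map has a section $s$, and $\psi$ is the identity on $I/I^2$. Hence $q\circ\Sigma r\circ s$ is an equivalence, and $q$ has a section. Let $M_X$ be the cofibre of this section. Adding $q$ and the quotient map by means of the suspension coordinate gives
\[
\Sigma\bar A(X)\simeq X\vee M_X,\qquad \tilde H_*(M_X)=\ker q_*\cong\Sigma\psi(I^2).
\]
The space $M_X$ is a simply connected co-$H$-space. Define $M_Y$ in the same way. By Theorem \ref{ideal}(1), for every ideal prime $B$,
\begin{equation}\label{balance}
m_B(X)+m_B(M_X)=m_B(Y)+m_B(M_Y).
\end{equation}

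We show that $X\approx_nY$ for all $n$, the case $n=1$ being trivial. Suppose that $X\approx_nY$, and let $f\colon X\to Y$ be an isomorphism on $H_{\leq n}$. The component $M_X\to M_Y$ of $\Sigma(r\circ\Omega f\circ i)$ induces the suspension of $\psi(\Omega f)_*$ on $\psi(I^2)$. On associated graded modules this is the restriction of $T(f_*)$ to $\bigoplus_{m\geq2}A_m(V)$.

Now $V$ lies in positive degrees, and $f_*$ is bijective on $V$ in degrees $\leq n-1$. So $T(f_*)$ is injective on tensors of length at least $2$ in degrees $\leq n$. Therefore $M_X\to M_Y$ is injective on $H_{\leq n+1}$. The same holds in the other direction, and so $M_X\approx_{n+1}M_Y$. By Lemma \ref{range} and \eqref{balance}, $X\approx_{n+1}Y$.

It follows from Lemma \ref{range} that all multiplicities of $X$ and $Y$ agree. So $X\simeq Y$ by Theorem \ref{ideal}(3).
\end{proof}

\begin{theorem}\label{rigidH}
Let $X$ and $Y$ be connected $p$-local $H$-spaces of finite type. If $\Sigma X\simeq\Sigma Y$, or if $\bar A(\Sigma X)\simeq\bar A(\Sigma Y)$ for filtered realizations of some $A$, then $X\simeq Y$.
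\end{theorem}

\begin{proof}
By Theorem \ref{rigidcoH}, the second hypothesis implies the first. The first gives
\[
\Sigma X\wedge X\simeq\Sigma Y\wedge X\simeq\Sigma Y\wedge Y.
\]
The Hopf fibration of a connected $H$-space splits after looping, so
\[
X\times\Omega\Sigma(X\wedge X)\simeq\Omega\Sigma X\simeq\Omega\Sigma Y\simeq Y\times\Omega\Sigma(Y\wedge Y).
\]
The second factors on the two sides are equivalent, and Theorem \ref{cancel} gives $X\simeq Y$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} D. W. Anderson and L. Hodgkin, The $K$-theory of Eilenberg--MacLane complexes, \emph{Topology} 7 (1968), 317--329.

\bibitem{Berstein} I. Berstein, On co-groups in the category of graded algebras, \emph{Trans. Amer. Math. Soc.} 115 (1965), 257--269.

\bibitem{BD} R. Body and R. Douglas, Unique factorization of rational homotopy types, \emph{Pacific J. Math.} 90 (1980), 21--26.

\bibitem{DR} R. Douglas and L. Renner, Uniqueness of product and coproduct decompositions in rational homotopy theory, \emph{Trans. Amer. Math. Soc.} 264 (1981), 165--180.

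\bibitem{DDK} E. Dror, W. G. Dwyer and D. M. Kan, An arithmetic square for virtually nilpotent spaces, \emph{Illinois J. Math.} 21 (1977), 242--254.

\bibitem{Evans} E. G. Evans, Jr., Krull--Schmidt and cancellation over local rings, \emph{Pacific J. Math.} 46 (1973), 115--121.

\bibitem{Facchini} A. Facchini, Direct sum decompositions of modules, semilocal endomorphism rings, and Krull monoids, \emph{J. Algebra} 256 (2002), 280--307.

\bibitem{Fitting} H. Fitting, \"Uber die direkten Produktzerlegungen einer Gruppe in direkt unzerlegbare Faktoren, \emph{Math. Z.} 39 (1935), 16--30.

\bibitem{FP} D. Franeti\v{c} and P. Pave\v{s}i\'c, Loop near-rings and unique decompositions of H-spaces, \emph{Algebr. Geom. Topol.} 16 (2016), 3563--3580.

\bibitem{Ganea} T. Ganea, Cogroups and suspensions, \emph{Invent. Math.} 9 (1970), 185--197.

\bibitem{Gray} B. Gray, On decompositions in homotopy theory, \emph{Trans. Amer. Math. Soc.} 358 (2006), 3305--3328.

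\bibitem{GTW} J. Grbi\'c, S. Theriault and J. Wu, Decompositions of looped co-$H$-spaces, \emph{Proc. Amer. Math. Soc.} 141 (2013), 1451--1464; arXiv:1011.1414.

\bibitem{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, Amsterdam, 1975.

\bibitem{HR} P. Hilton and J. Roitberg, On principal $S^3$-bundles over spheres, \emph{Ann. of Math.} 90 (1969), 91--107.

\bibitem{HW} R. Huang and J. Wu, Cancellation and homotopy rigidity of classical functors, arXiv:1706.02917.

\bibitem{MM} C. A. McGibbon and J. M. M{\o}ller, On spaces with the same $n$-type for all $n$, \emph{Topology} 31 (1992), 177--201.

\bibitem{STW} P. Selick, S. Theriault and J. Wu, Functorial homotopy decompositions of looped co-$H$ spaces, \emph{Math. Z.} 267 (2011), 139--153.

\bibitem{Stanton} L. Stanton, Loop space decompositions of moment-angle complexes associated to two dimensional simplicial complexes, arXiv:2407.10781.

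\bibitem{Var} K. Varadarajan, Generalised Gottlieb groups, \emph{J. Indian Math. Soc.} 33 (1969), 141--164.

\bibitem{Wiegand} R. Wiegand, Direct-sum decompositions over local rings, \emph{J. Algebra} 240 (2001), 83--97.

\bibitem{Wilk} C. Wilkerson, Genus and cancellation, \emph{Topology} 14 (1975), 29--36.

\end{thebibliography}

\end{document}
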